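\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Pb}{\bar\Phi}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\one}{\mathbf 1}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}

\title{False discovery rate control for interval hypotheses\\ under arbitrary Gaussian correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct two procedures that control the false discovery rate (FDR) at the nominal level, for any number of hypotheses, when the test statistics are jointly normal with an arbitrary unknown correlation matrix. The hypotheses may be one-sided, two-sided or intervals. The Benjamini--Hochberg procedure can fail in this model, and existing corrections divide its level by a logarithmic factor or a large constant. We show that sparse problems need no such factor. If the signals carry some independent noise and a fixed fraction of them is detectable, one of our procedures asymptotically reaches the threshold that is correct for independent tests, up to an arbitrarily small loss in level. The other is a simple step-down rule that replaces $p_{(k)}/k$ by a harmonic sum. Both allow conditionalization, that is, the discarding of large $p$-values. This gives FDR control with conditionalization under arbitrary Gaussian correlation and, for the step-down rule, under positive regression dependence.
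\end{abstract}

\section{Introduction}

A false discovery rate procedure for $m$ interval hypotheses has to cope with two unknowns. The first is the position of the true parameters inside their null intervals. Parameters far from the boundary produce \emph{inflated} $p$-values, and correcting for them wastes power. The second is the dependence between the tests. \citet{EPG} and \citet{ZSS} deal with the first by \emph{conditionalization}: they drop the $p$-values above a constant $\lambda$, divide the others by $\lambda$, and apply a standard procedure. Their FDR guarantees require independence. Under dependence, \citet{EPG} give sufficient conditions for the validity of the conditionalized Bonferroni procedure.

Independence is absent in common applications, and the correlations often have both signs. (1.) Comparisons of ordered means share samples, and the estimates of $\mu_1-\mu_2$ and $\mu_2-\mu_3$ are negatively correlated. (2.) Tests for nonnegative item covariances use the same respondents, with a correlation structure that is not known. (3.) An interval hypothesis consists of two one-sided hypotheses whose statistics have correlation $-1$.

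Such dependence is a problem even without conditionalization. The procedure of \citet{BH} (BH) is valid under positive regression dependence \citep{BY}, but \citet{Dobriban} showed that it can fail for correlated two-sided $z$-tests. \citet{Lei} showed that its FDR can exceed the nominal level $\alpha$ by a factor of order $\sqrt{\log(1/\alpha)}$. Known covariances can be used for a repair \citep{FL,GS}. For unknown covariances the standard remedy is to divide the level by $\sum_{k\le m}1/k$ \citep{BY}, and the resulting rejection set can be enlarged by closure methods \citep{Xu,Ramdas}. \citet{Wei} recently obtained a correction that is free of $m$. To guarantee an FDR of $0.05$ for two-sided tests, it runs BH at about $0.003$. We know of no procedure that is valid for every correlation matrix and, without being told the number of signals, loses only a negligible part of the level.

In this paper we give such a procedure for sparse problems. The starting point is that correlations are bounded by one. In the counterexamples to BH, the signals move down while a null statistic moves up. If we move one null statistic and hold the regression residuals of the others fixed, none of them can move down faster than the first moves up. Discoveries that clear the threshold by a margin therefore remain discoveries for a while, and the margins can be read from the data. The cost of this approach is that discoveries close to the threshold count for less than they do in BH. The benefit is that no fixed correction is needed.

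We first define the \emph{harmonic procedure} and prove that it controls the FDR, with or without conditionalization, under a condition that covers both positive regression dependence and every multivariate normal distribution (Theorem~\ref{thm:harm}). We then define the \emph{guarded procedure}, which is also valid for every $m$ and every correlation matrix (Theorem~\ref{thm:guard}). Finally we show that in sparse problems the guarded procedure loses an arbitrarily small part of the level, and that the harmonic procedure loses at most a factor $1+\alpha$ when the signals are sparse enough (Theorem~\ref{thm:power}).

\section{Definition of the harmonic procedure}

Let $Z=(Z_1,\dots,Z_m)$ be real test statistics with $p$-values $p_i=\Pb(Z_i)$, where $\Pb$ is the standard normal survival function and $\varphi$ its density. Any $p$-values in $(0,1)$ can be written in this form. We write $Z_{(1)}\ge\dots\ge Z_{(m)}$, $p_{(k)}=\Pb(Z_{(k)})$ and $N(z)=\#\{j:Z_j\ge z\}$. The index set of true hypotheses is $\T$, with $m_0=|\T|$ and $m_1=m-m_0$. The false discovery proportion (FDP) is the fraction of rejections that lie in $\T$, taken as zero if there are none, and the FDR is its expectation. The level $\alpha\in(0,1)$ and a constant $\kappa\in[0,1]$ are fixed in advance. In the normal model $-\kappa$ is a lower bound on the correlations, so $\kappa=1$ can always be used.

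\begin{definition}[conditionalization rule]
A conditionalization rule is a Borel function $a(z,y)\ge0$ of $z\in\R$ and $y\in\R^{m-1}$ that is nondecreasing in $z$, symmetric and nonincreasing in $y$, and satisfies $\sum_ia(z_i,z_{-i})\le1$ for every $(z_1,\dots,z_m)\in\R^m$. We put $a_0=\inf a$, so that $a_0\le1/m$.
\end{definition}

The rule divides the level among the hypotheses. With $z_\lambda=\Pb^{-1}(\lambda)$ for $\lambda\in(0,1]$, two examples are
\[
a(z,y)=\frac{\one\{z\ge z_\lambda\}}{1+\#\{j:y_j\ge z_\lambda\}}
\qquad\text{and}\qquad
a(z,y)=w_{1+\#\{j:y_j\ge z\}},\quad w_k=\frac1{k(k+1)} .
\]
The first, the \emph{$\lambda$-rule}, is that of \citet{EPG}. It divides the level equally among the $R=N(z_\lambda)$ hypotheses with $p_i\le\lambda$, and $\lambda=1$ means no conditionalization. The second, the \emph{rank rule}, has no cut-off to choose. Averages of rules are again rules.

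Each hypothesis receives a \emph{cost} $C_i=C(Z_i)$ and a \emph{budget} $V_i$, where
\begin{align}
C(\tau)&=\int_\tau^\infty\frac{\varphi(z)}{1+N\big(z+\kappa(z-\tau)\big)}\,dz,\label{eq:C}\\
V_i&=a_0p_i+\int_{-\infty}^{Z_i}a\big(z,\;Z_{-i}+\kappa(Z_i-z)\big)\,\varphi(z)\,dz.\label{eq:V}
\end{align}
In (\ref{eq:V}) the scalar $\kappa(Z_i-z)$ is added to every coordinate of $Z_{-i}$.

\begin{definition}[harmonic procedure]
The harmonic procedure rejects $H_i$ if $C_j\le\alpha V_j$ for all $j$ with $Z_j\ge Z_i$.
\end{definition}

The function $C$ is nonincreasing, and at the $k$th largest statistic it is a finite sum:
\begin{equation}\label{eq:sum}
C(Z_{(k)})=\sum_{j=1}^k\frac{\tilde p_j-\tilde p_{j-1}}{j},\qquad
\tilde p_0=0,\quad \tilde p_j=\Pb\Big(\frac{Z_{(j)}+\kappa Z_{(k)}}{1+\kappa}\Big).
\end{equation}
This lies between $p_{(k)}/k$ and $p_{(k)}$. For $\lambda=1$ we have $V_i=1/m$, so the procedure lies between Bonferroni and BH. It is close to BH when most of the larger statistics are well above $Z_{(k)}$. Proofs of all numbered results are collected in the Appendix.

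\section{FDR of dependent tests}

We use one marginal condition and one joint condition. The first is taken from \citet{EPG}.

\begin{definition}[supra-uniformity]
A $p$-value is supra-uniform if $P(p_i\le x)/x$ is nondecreasing in $x\in(0,1]$.
\end{definition}

\begin{definition}[$\kappa$-PRDS]
The vector $Z$ is $\kappa$-PRDS if, for each $i\in\T$, the conditional distribution of $(Z_j+\kappa Z_i)_{j\ne i}$ given $Z_i=z$ is stochastically nondecreasing in $z\in\R$.
\end{definition}

For $\kappa=0$ this is the positive regression dependence on a subset (PRDS) of \citet{BY}. It becomes weaker as $\kappa$ increases.

\begin{theorem}\label{thm:harm}
Let $Z$ be $\kappa$-PRDS and let the $p$-values of the true hypotheses be supra-uniform. Then for every conditionalization rule the harmonic procedure satisfies
\[
\FDR\le\alpha\sum_{i\in\T}\E\,a(Z_i,Z_{-i})\le\alpha .
\]
In particular, $\FDR\le\alpha m_0/m$ when $\lambda=1$.
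\end{theorem}

The idea is to let one null statistic run through all its values along a path on which the other statistics fall at speed at most $\kappa$, and to stop at a point where its cost is within its budget. The cost bounds the contribution to the FDP on the rest of the path. The budget is a lower bound for the share of the level that the hypothesis receives on the path. These shares add up to at most one. Bounding each contribution along such a path is the approach of \citet{FL}, who use the covariance to compute the path. Here the path is unknown, and we bound all paths through the data at once.

\section{Special cases: finitely many hypotheses}

\subsection{Positive dependence}

\begin{corollary}\label{cor:prds}
Let the $p$-values be PRDS, with supra-uniform null $p$-values, and let $\lambda<1$. Put $p_{(0)}=0$ and reject the $k$ smallest $p$-values, where $k\le R$ is the largest index with
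\begin{equation}\label{eq:prds}
\sum_{j=1}^k\frac{p_{(j)}-p_{(j-1)}}{j}\le\frac{\alpha(\lambda-p_{(k)})}{R}.
\end{equation}
Reject nothing if there is no such index. Then $\FDR\le\alpha$.
\end{corollary}

The conditionalized BH procedure compares $p_{(k)}/k$ with $\alpha\lambda/R$, and (\ref{eq:prds}) is its counterpart under positive dependence. The first step, $p_{(1)}\le\alpha\lambda/(R+\alpha)$, is the conditionalized Bonferroni test with $R+\alpha$ in place of $R$.

\subsection{Normal statistics with arbitrary correlation}

In the \emph{normal model} $Z\sim N(\mu,\Sigma)$, where $\Sigma$ is an unknown and possibly singular correlation matrix, and $H_i$ states that $\mu_i\le0$.

\begin{corollary}\label{cor:normal}
In the normal model the harmonic procedure with any conditionalization rule has $\FDR\le\alpha$ whenever $\Sigma_{ij}\ge-\kappa$ for all $i\in\T$ and all $j$. With $\kappa=1$ this holds for all $m$, $\mu$ and $\Sigma$.
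\end{corollary}

Since correlation $-1$ is allowed, this also covers interval hypotheses $l_i\le\mu_i\le r_i$, including point hypotheses. If $X\sim N(\mu,\Sigma)$, apply the procedure with $\kappa=1$ to the $2m$ statistics $X_i-r_i$ and $l_i-X_i$. Each rejection is a claim that $\mu_i>r_i$ or that $\mu_i<l_i$, and the expected proportion of wrong claims is at most $\alpha$. Errors of direction are thus included. For $\alpha<1/2$ at most one claim is made about each $\mu_i$, so the ordinary FDR is controlled as well.

\subsection{Estimated variance}

Let $X\sim N(\mu,v\Sigma)$ with $v>0$ unknown, let $\nu\hat v/v\sim\chi^2_\nu$ be independent of $X$, and test $H_i:\mu_i\le0$. Put $\Psi(x)=P\big(t_\nu\ge x\sqrt{\nu/(1-x^2)}\big)$ for $|x|<1$, and $\Psi(x)=0$ for $x\ge1$.

\begin{proposition}\label{prop:t}
Order the hypotheses by $X_{(1)}\ge\dots\ge X_{(m)}$ and define the $k$th cost by the sum in (\ref{eq:sum}) with
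\[
\tilde p_j=\Psi\Big(\frac{X_{(j)}+X_{(k)}}{2(X_{(k)}^2+\nu\hat v)^{1/2}}\Big).
\]
Reject in this order as long as the cost is at most $\alpha/m$. Then $\FDR\le\alpha m_0/m$ for every correlation matrix $\Sigma$.
\end{proposition}

This applies, for example, to all pairwise comparisons in an unbalanced one-way layout with a pooled variance estimate.

\section{FDR control in large testing problems}

The cost (\ref{eq:C}) allows for the possibility that all other statistics fall indefinitely. In the normal model this is too pessimistic, because the order statistics concentrate around their medians. The guarded procedure uses this fact. It starts from a very conservative procedure and adds discoveries to it.

Fix $\alpha\le1/2$ and $\varepsilon\in(0,\alpha/2)$, and put
\[
q=\frac{\alpha-2\varepsilon}{1-\alpha+2\varepsilon},\qquad
h(p)=\tfrac12\,p\Big(2+\log\frac1p\Big)^2,\qquad
D_k=\Big(8\log\frac{(2+\log_2(m/k))^2}{\varepsilon}\Big)^{1/2}.
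\]
The function $h$ is increasing on $(0,1]$, and $\int_0^1dp/h(p)=1$. Define $s_1>\dots>s_m$ by $h(\Pb(s_k))=\varepsilon k/m$.

\begin{definition}[guarded procedure]\label{def:guard}
The guarded procedure has three steps.
\begin{enumerate}
\item Let $L$ be the largest $k$ with $Z_{(k)}\ge s_k$, or $0$ if there is none. Reject the set $\B$ of the $L$ hypotheses with the largest statistics.
\item Let $s$ be the smallest among $s_1$ and those $s_k$ for which $k$ is a power of two and $Z_{(k)}\ge s_k+D_k$.
\item Also reject each $H_i$, $i\notin\B$, for which $p_i\le q\,V_i\,N\big(s+\kappa(s-Z_i)\big)$.
\end{enumerate}
\end{definition}

Step 1 is a reshaped step-up procedure in the sense of \citet{BR}, or equivalently the e-BH procedure of \citet{WR} with e-values $1/h(p_i)$.

\begin{theorem}\label{thm:guard}
In the normal model the guarded procedure with any conditionalization rule has $\FDR\le\alpha$ whenever $\Sigma_{ij}\ge-\kappa$ for all $i\in\T$ and all $j$. With $\kappa=1$ this holds for all $m$, $\mu$ and $\Sigma$.
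\end{theorem}

Step 2 finds a level $s$ above which step 1 would reject in every typical sample. A null statistic therefore needs step 3 only while it is below $s$. As it rises to $s$, the statistics counted in step 3 cannot fall below $s$, so they stay in the denominator of the FDP. Concentration of Gaussian order statistics has been used before in multiple testing, for lower bounds, by \citet{RJW}.

\section{Power investigation}

\subsection{Power in sparse problems}

Consider a sequence of normal models with
\begin{equation}\label{eq:sparse}
m_1\to\infty,\qquad m_1/m\to0,\qquad \Sigma_{\T^c\T^c}\succeq\sigma^2I
\end{equation}
for a fixed $\sigma\in(0,1]$. The last condition says that the statistics of the false hypotheses contain some independent noise. It permits strong common factors and correlations of either sign. The means are arbitrary, and so are all correlations that involve a true hypothesis.

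We use the $\lambda$-rule with a fixed $\lambda$, and assume that $\lambda=1$ or $\kappa=0$. Let $M=R/\lambda$, so that $M=m$ when $\lambda=1$. Let $S(\tau)=\#\{j\notin\T:Z_j\ge\tau\}$ be the number of true discoveries at threshold $\tau$. For fixed $u,\eta\in(0,1)$, call $\tau$ \emph{$u$-feasible} if
\begin{equation}\label{eq:feas}
M\,\Pb(\tau)\le u\,S(\tau),\qquad S(\tau)\ge\eta m_1,\qquad M\ge\eta m .
\end{equation}
This is an oracle notion, since $S$ is not observed. If the statistics are independent and the null means are zero, there are about $M\Pb(\tau)$ false discoveries above $\tau$. An FDP of $\alpha$ then corresponds to $u=\alpha/(1-\alpha)$, and a larger value of $u$ would be anticonservative even if independence were known.

\begin{theorem}\label{thm:power}
Assume (\ref{eq:sparse}).
\begin{enumerate}
\item[(a)] If $u<q$, then with probability tending to one the guarded procedure rejects every $H_i$ with $Z_i\ge\tau$, for every $u$-feasible $\tau$.
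\item[(b)] The same holds for the harmonic procedure if $u<\alpha$ and $m_1=m^{1-\beta+o(1)}$, where $\beta\in(0,1)$ satisfies
\begin{equation}\label{eq:beta}
\sqrt\beta+\frac{\sigma\sqrt{1-\beta}}{1+\kappa}>1 .
\end{equation}
\end{enumerate}
\end{theorem}

Since $q\to\alpha/(1-\alpha)$ as $\varepsilon\downarrow0$, part (a) reaches the limit for independent tests, however slowly $m_1/m$ tends to zero. For $\sigma=1$, condition (\ref{eq:beta}) holds for every $\beta$ if $\kappa=0$, and for $\beta>9/25$ if $\kappa=1$. The theorem compares thresholds, and so detects any constant factor lost in the level. This is finer than comparing limiting fractions of signals found.

\begin{corollary}\label{cor:bh}
Assume (\ref{eq:sparse}) and let $\alpha'\le\alpha''<\alpha-2\varepsilon$. Run BH at level $\alpha'$, conditionalized if $\lambda<1$. Consider the event that $M\ge\eta m$, that BH makes at least $\eta m_1$ true discoveries, and that its FDP is at most $\alpha''$. The probability that this event occurs and the guarded procedure misses one of the BH discoveries tends to zero. Under the sparsity conditions of Theorem~\ref{thm:power}(b), the same holds for the harmonic procedure when $\alpha'\le\alpha''<\alpha/(1+\alpha)$.
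\end{corollary}

\subsection{Power when many parameters lie deep inside the null}

With the rank rule the threshold does not depend on $m$, even for $\kappa=1$.

\begin{proposition}\label{prop:deep}
If $t>0$ and $N(t)\le n$, the harmonic procedure with the rank rule rejects every $H_i$ with
\[
Z_i\ge t+\frac{1+\kappa}{t}\,\log\Big(1+\frac{n(n+1)}{\alpha}\Big).
\]
\end{proposition}

For instance, let $t>0$ satisfy $\sum_{j\in\T}P(Z_j\ge t)\le\alpha$, as the critical value of a Bonferroni oracle that knows the null means does. With probability at least $1-\alpha$ we may then take $n=m_1$. Hypotheses deep inside the null have almost no effect on $t$, however many of them are included.

\section{Examples}

Both examples are artificial and use $m=1000$ and $\alpha=0.05$.

\subsection{Example 1 (unknown correlation)}

Suppose that nine statistics equal $5$, one equals $3.4$, and the rest are negative. Take $\kappa=\lambda=1$. The first nine pass the Bonferroni bound. The tenth has $p$-value $3.37\times10^{-4}$, and its midpoint with each larger statistic is $4.2$, with $\Pb(4.2)=1.33\times10^{-5}$. Its cost is
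\[
1.33\times10^{-5}+\tfrac1{10}\big(3.37\times10^{-4}-1.33\times10^{-5}\big)=4.57\times10^{-5}<\alpha/m .
\]
The harmonic procedure thus makes the same ten discoveries as BH, and it is valid for every correlation matrix. The Benjamini--Yekutieli critical value at rank ten is $6.7\times10^{-5}$, so that procedure makes nine.

\subsection{Example 2 (inflated $p$-values under positive dependence)}

Suppose that $R=50$ of the $p$-values are at most $\lambda=0.5$. The three smallest are $0.0001$, $0.0002$ and $0.001$, and all others exceed $0.05$. BH rejects nothing. At $k=3$ the left side of (\ref{eq:prds}) is $4.17\times10^{-4}$ and the right side is $4.99\times10^{-4}$, so Corollary~\ref{cor:prds} gives three discoveries.

\section{Discussion}

Unknown Gaussian correlation makes BH invalid, but in the sparse problems of Theorem~\ref{thm:power} exact validity can be restored at an arbitrarily small asymptotic cost in level. The same argument carries conditionalization from independent tests to positively dependent tests and to arbitrarily correlated normal tests, with the FDR as the error rate.

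The two procedures serve different purposes. The harmonic procedure is the one suited to moderate $m$. It does not dominate the Benjamini--Yekutieli procedure, because for $\lambda=1$ it rejects nothing unless Bonferroni does. The guarded procedure establishes what is possible asymptotically. Its constants $D_k$ are large, so we expect the convergence in Theorem~\ref{thm:power}(a) to be slow. We have not compared the procedures by simulation.

Our power results leave out dense problems and problems in which only a vanishing fraction of the signals can be detected. Our validity results leave out $t$-statistics with separately estimated variances. We also do not address the conjecture of \citet{EPG} on the unmodified conditionalized Bonferroni procedure.

\appendix
\section{Proofs}

\subsection{Comparison along a path}

\begin{lemma}\label{lem:path}
Let $P$ be the distribution of a statistic with a supra-uniform $p$-value. Let $A\subseteq\R$ be a Borel set, let $g\ge0$ and $b\ge a_0\ge0$ be bounded Borel functions, and let $\gamma\in(0,1]$. Suppose that for each $y\in A$ there are nondecreasing functions $g_y\ge a_0$ on $[y,\infty)$ and $b_y\ge0$ on $(-\infty,y)$ such that $g\le g_y$ on $A\cap[y,\infty)$, $b\ge b_y$ on $(-\infty,y)$, and
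\begin{equation}\label{eq:cert}
\int_y^\infty g_y\varphi\,dz\le\gamma\Big(a_0\Pb(y)+\int_{-\infty}^yb_y\varphi\,dz\Big).
\end{equation}
Then $\int_Ag\,dP\le\gamma\int b\,dP$.
\end{lemma}

\begin{proof}
Fix $y\in A$ and put $c=P[y,\infty)/\Pb(y)$. By supra-uniformity, $P[z,\infty)/\Pb(z)$ is nonincreasing in $z$. Hence
\[
P[z,\infty)\le c\,\Pb(z)\quad(z\ge y),\qquad
P[z,y)\ge c\,\big(\Pb(z)-\Pb(y)\big)\quad(z<y).
\]
Taking limits gives the same bounds for intervals open on the left, including $(-\infty,y)$. The functions $g_y-\gamma a_0$ and $b_y$ are nonnegative and nondecreasing, so their upper level sets are intervals of these two kinds. Integrating over the levels and using (\ref{eq:cert}),
\[
\int_{[y,\infty)}(g_y-\gamma a_0)\,dP\le c\int_y^\infty(g_y-\gamma a_0)\varphi\,dz
\le\gamma c\int_{-\infty}^yb_y\varphi\,dz\le\gamma\int_{(-\infty,y)}b\,dP .
\]
Adding $\gamma a_0P[y,\infty)\le\gamma\int_{[y,\infty)}b\,dP$ gives $\int_{A\cap[y,\infty)}g\,dP\le\gamma\int b\,dP$. Take $y=\min A$ if the minimum exists, and otherwise let $y$ decrease to $\inf A$ within $A$.
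\end{proof}

\subsection{The harmonic procedure}

\begin{proof}[Proof of Theorem \ref{thm:harm}]
If $H_i$ is rejected, then so is every $H_j$ with $Z_j\ge Z_i$. Therefore
\begin{equation}\label{eq:fdp}
\FDP\le\sum_{i\in\T}\frac{\one\{C_i\le\alpha V_i\}}{N(Z_i)} .
\end{equation}
Fix $i\in\T$ and let $P_i$ be the distribution of $Z_i$.

A stochastically nondecreasing family of distributions on $\R^d$, indexed by $\R$, is the family of marginals of a process with nondecreasing paths \citep{KK}. So there is a nondecreasing process $Y(z)$ such that $Y(z)$ has the distribution of $(Z_j+\kappa Z_i)_{j\ne i}$ given $Z_i=z$. We may take $Y$ jointly measurable. Indeed, $Y(z)=Y(z+)$ almost surely for all $z$ outside a fixed countable set, and outside that set we replace $Y(z)$ by $Y(z+)$.

Let $Z(z)$ be the vector with $i$th coordinate $z$ and other coordinates $Y_j(z)-\kappa z$. If $z$ is drawn from $P_i$ independently of $Y$, then $Z(z)$ has the distribution of $Z$. Moreover,
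\begin{equation}\label{eq:speed}
Z_j(z)\ge Z_j(y)-\kappa(z-y)\qquad(z\ge y,\ j\ne i).
\end{equation}

Condition on $Y$. Let $A$ be the set of $z$ such that $C_i\le\alpha V_i$ for the data $Z(z)$. Put
\[
g(z)=\frac1{\#\{j:Z_j(z)\ge z\}},\qquad b(z)=a\big(z,Z_{-i}(z)\big),
\]
and for $y\in A$ put
\[
g_y(z)=\frac1{1+\#\{j\ne i:Z_j(y)\ge z+\kappa(z-y)\}},\qquad
b_y(z)=a\big(z,\,Z_{-i}(y)+\kappa(y-z)\big).
\]
Both $g_y$ and $b_y$ are nondecreasing, and $g_y\ge1/m\ge a_0$. For $z\ge y$, every $j$ counted in $g_y(z)$ has $Z_j(z)\ge z$ by (\ref{eq:speed}), so $g(z)\le g_y(z)$. For $z<y$, (\ref{eq:speed}) with the roles exchanged gives $Z_j(z)\le Z_j(y)+\kappa(y-z)$, so $b(z)\ge b_y(z)$. Finally, (\ref{eq:cert}) with $\gamma=\alpha$ is the inequality $C_i\le\alpha V_i$ for the data $Z(y)$.

Lemma~\ref{lem:path} gives $\int_Ag\,dP_i\le\alpha\int b\,dP_i$. Averaging over $Y$,
\[
\E\,\frac{\one\{C_i\le\alpha V_i\}}{N(Z_i)}\le\alpha\,\E\,a(Z_i,Z_{-i}).
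\]
Sum over $i\in\T$ and use (\ref{eq:fdp}) and $\sum_ia(Z_i,Z_{-i})\le1$. For $\lambda=1$ we have $a\equiv1/m$.
\end{proof}

\subsection{Special cases}

\begin{proof}[Proof of Corollary \ref{cor:prds}]
For $\kappa=0$ and $\lambda<1$ we have $\tilde p_j=p_{(j)}$ and $a_0=0$. Also $V_i=(\lambda-p_i)/R$ if $p_i\le\lambda$, and $V_i=0$ otherwise. The left side of (\ref{eq:prds}) is nondecreasing in $k$ and the right side is nonincreasing. So the stated rule is the harmonic procedure, and Theorem~\ref{thm:harm} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:normal}]
Let $i\in\T$. The density of $p_i$ at $x$ is $\exp(\mu_i\Pb^{-1}(x)-\mu_i^2/2)$, which is nondecreasing in $x$ because $\mu_i\le0$. Hence $p_i$ is supra-uniform. The residuals $W_j=Z_j-\Sigma_{ij}Z_i$ are jointly independent of $Z_i$, and $Z_j+\kappa Z_i=W_j+(\Sigma_{ij}+\kappa)Z_i$. Hence $Z$ is $\kappa$-PRDS, with the explicit path $Z_j(z)=W_j+\Sigma_{ij}z$.

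For the remark on interval hypotheses, note that $Z_j\ge Z_i$ implies $a(Z_j,Z_{-j})\ge a(Z_i,Z_{-i})$ by symmetry and monotonicity. Thus $V_i\le a(Z_i,Z_{-i})\le1/N(Z_i)$, and a rejected hypothesis has $p_i\le N(Z_i)C_i\le\alpha$. For $\alpha<1/2$ its statistic is positive, and at most one of $X_i-r_i$ and $l_i-X_i$ is positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:t}]
Fix $i\in\T$. Put $d=(X_i^2+\nu\hat v)^{1/2}$ and $W_j=X_j-\Sigma_{ij}X_i$. The vector $W$ is independent of $(X_i,\hat v)$. By passing to polar coordinates, the conditional density of $x=X_i/d$ given $(W,d)$ is proportional to
\[
(1-x^2)^{\nu/2-1}\exp(\mu_id\,x/v),\qquad -1<x<1 .
\]
For $\mu_i=0$ its survival function is $\Psi$. For $\mu_i\le0$ the $p$-value $\Psi(x)$ therefore has a nondecreasing conditional density and is conditionally supra-uniform.

Given $(W,d)$, the statistics $X_j/d=W_j/d+\Sigma_{ij}x$ satisfy (\ref{eq:speed}) with $\kappa=1$ as functions of $x$. They are ordered like the $X_j$, and the cost of $H_i$ is (\ref{eq:C}) computed from them with $\Psi$ in place of $\Pb$. Lemma~\ref{lem:path} and its proof hold unchanged for $\Psi$ on $(-1,1)$. The proof of Theorem~\ref{thm:harm} with $a\equiv1/m$ now bounds the conditional expectation of the $i$th term of (\ref{eq:fdp}) by $\alpha/m$.
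\end{proof}

\subsection{The guarded procedure}

\begin{proof}[Proof of Theorem \ref{thm:guard}]
\emph{Step 1: the set $\B$.} If $L\ge1$, the maximality of $L$ gives $\B=\{i:Z_i\ge s_L\}$. So $i\in\B$ implies $1/L\le\varepsilon/(m\,h(p_i))$. For $i\in\T$ we have $\E[1/h(p_i)]\le1$, because $1/h$ is decreasing with integral one. Hence
\begin{equation}\label{eq:base}
\E\,\frac{|\B\cap\T|}{L\vee1}\le\varepsilon .
\end{equation}

\emph{Step 2: typical samples.} We use the Gaussian concentration inequality: a $1$-Lipschitz function of a standard normal vector differs from its median by more than $t$ with probability at most $e^{-t^2/2}$ \citep{Ledoux}. We can write $Z-\mu$ as a matrix with rows of unit length times a standard normal vector, so $Z_{(k)}$ is such a function. Let $\xi_k$ be its median. Let $G\subseteq\R^m$ be the set of vectors $x$ with $|x_{(k)}-\xi_k|\le D_k/2$ for all powers of two $k\le m$. Then
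\begin{equation}\label{eq:good}
P(Z\notin G)\le\sum_k\frac{\varepsilon}{(2+\log_2(m/k))^2}\le\varepsilon\sum_{n\ge0}\frac1{(2+n)^2}\le\varepsilon .
\end{equation}
Writing $s(x)$, $L(x)$ and $\B(x)$ for the quantities computed from data $x$, we claim that
\begin{equation}\label{eq:key}
x,x'\in G\ \text{ and }\ x'_j\ge s(x)\quad\Longrightarrow\quad j\in\B(x').
\end{equation}
If $s(x)=s_1$, this holds because a statistic of size at least $s_1$ is always in $\B$. Otherwise $s(x)=s_k$ for a power of two $k$ with $x_{(k)}\ge s_k+D_k$. Then $x'_{(k)}\ge s_k$, so $L(x')\ge k$, and $\B(x')$ contains every $j$ with $x'_j\ge s_k$.

\emph{Step 3: the added discoveries.} Let $\mathcal E$ be the set rejected in step 3 of Definition~\ref{def:guard}, and put $Q=\one\{Z\in G\}\,|\mathcal E\cap\T|/(L\vee1)$. We show that $\E Q\le q$.

Fix $i\in\T$, condition on the residuals $W$, and use the path $Z_j(z)=W_j+\Sigma_{ij}z$, which satisfies (\ref{eq:speed}). Let $A$ be the set of $z$ such that $Z(z)\in G$ and $i\in\mathcal E$ for the data $Z(z)$. Put $g(z)=1/(L(Z(z))\vee1)$, and define $b$ and $b_y$ as in the proof of Theorem~\ref{thm:harm}.

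For $y\in A$ put $s=s(Z(y))$ and $J=\{j:Z_j(y)\ge s+\kappa(s-y)\}$. Since $p_i>0$, the inequality defining $\mathcal E$ shows that $J$ is nonempty. Let $z\in A$ with $z\ge y$. Since $i\notin\B(Z(z))$, (\ref{eq:key}) gives $z<s$. In particular $y<s$, so $i\notin J$. For $j\in J$, (\ref{eq:speed}) gives
\[
Z_j(z)\ge s+\kappa(s-y)-\kappa(z-y)=s+\kappa(s-z)\ge s .
\]
By (\ref{eq:key}) again, $J\subseteq\B(Z(z))$, so $g(z)\le1/|J|$.

Take $g_y\equiv1/|J|\ge a_0$ and $\gamma=q\le1$. Then (\ref{eq:cert}) is the inequality $p_i\le qV_i|J|$ for the data $Z(y)$. Lemma~\ref{lem:path} gives $\int_Ag\,dP_i\le q\int b\,dP_i$. Averaging over $W$ and summing over $i\in\T$ gives $\E Q\le q$.

\emph{Step 4: conclusion.} Suppose $Z\in G$. If $\mathcal E$ is nonempty, some statistic is at least $s$, so $L\ge1$ by (\ref{eq:key}). Hence $|\mathcal E\cap\T|/(L+|\mathcal E|)\le Q/(1+Q)$. In all cases, therefore,
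\[
\FDP\le\frac{|\B\cap\T|}{L\vee1}+\one\{Z\notin G\}+\frac{Q}{1+Q}.
\]
By (\ref{eq:base}), (\ref{eq:good}) and Jensen's inequality, $\FDR\le2\varepsilon+q/(1+q)=\alpha$.
\end{proof}

\subsection{Power}

We use the following standard bounds. For $x,y\ge0$,
\begin{equation}\label{eq:mills}
\Pb(x+y)\le e^{-xy}\,\Pb(x),\qquad \varphi(x)\le(1+x)\,\Pb(x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:power}]
\emph{Preliminaries.} Put $\ell=\log(m/m_1)\to\infty$ and $\delta=\ell^{-1/4}$. Define $\tau_0$ by $\Pb(\tau_0)=m_1/(\eta m)$. Then $\tau_0\sim\sqrt{2\ell}$, so $e^{-\tau_0\delta}$ decays faster than any power of $\ell$. By (\ref{eq:feas}), every feasible $\tau$ is at least $\tau_0$. The budget $V_i$ equals $1/M$ if $\lambda=1$, and it equals $(1-p_i/\lambda)/M$ if $\kappa=0$ and $p_i\le\lambda<1$. Thus
\begin{equation}\label{eq:Vlow}
V_i\ge(1-o(1))/M\quad\text{uniformly over $i$ with }Z_i\ge\tau_0 .
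\end{equation}

By (\ref{eq:sparse}) we may write $Z_j=U_j+\sigma e_j$ for $j\notin\T$, where the $e_j$ are independent standard normal variables that are independent of $U$. The conditional mean $\bar S(\tau)=\sum_{j\notin\T}\Pb((\tau-U_j)/\sigma)$ decreases continuously from $m_1$ to $0$, with slope at most $m_1/\sigma$ in absolute value. The conditional variance of $S(\tau)$ is at most $m_1/4$. For an integer $K\ge2$, apply Chebyshev's inequality at the $K-1$ points where $\bar S$ is a multiple of $m_1/K$. By monotonicity,
\[
P\Big(\sup_\tau|S(\tau)-\bar S(\tau)|>2m_1/K\Big)\le\frac{K^3}{4m_1}.
\]
So $\sup_\tau|S-\bar S|=o_P(m_1)$, which has two consequences. The first is that
\begin{equation}\label{eq:flat}
S(\tau+2\delta)\ge(1-o_P(1))\,S(\tau)\quad\text{uniformly over feasible }\tau .
\end{equation}
The second is that the event that a feasible $\tau$ exists while $\bar S(\tau_0)<\eta m_1/2$ has vanishing probability. We may therefore condition on a value of $U$ with $\bar S(\tau_0)\ge\eta m_1/2$. The estimates below are uniform over such values.

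At least $n=\lceil\eta m_1/4\rceil$ of the terms of $\bar S(\tau_0)$ are then at least $\eta/4$. With $c=\Pb^{-1}(\eta/4)>0$, these terms have $U_j\ge\tau_0-\sigma c$. Hence, conditionally on $U$ and for every $x\ge0$,
\begin{equation}\label{eq:bin}
S(\tau_0+x)\ \text{ is stochastically at least }\ \mathrm{Bin}\big(n,\Pb(c+x/\sigma)\big).
\end{equation}

\emph{Part (a).} Put $\omega=1+9/\sigma^2$, and let $k$ be the largest power of two not exceeding $\max(1,m_1\ell^{-\omega})$. Then $k\ge m_1\ell^{-\omega}/2$. So eventually $\log(m/k)\le2\ell$ and $D_k^2\le17\log\ell$. By (\ref{eq:mills}) and the monotonicity of $h$,
\[
h\big(\Pb(\tau_0+\delta)\big)=O\big(\ell^2e^{-\tau_0\delta}m_1/m\big)\le\varepsilon k/m
\]
eventually, which means that $s_k\le\tau_0+\delta$.

If $k=1$, then $s\le s_k$ by definition. If $k>1$, then $k\le m_1\ell^{-\omega}$. Since $\log\Pb(x)\sim-x^2/2$, we eventually have $\Pb(c+(1+D_k)/\sigma)\ge\ell^{-9/\sigma^2}$. The binomial variable in (\ref{eq:bin}) with $x=1+D_k$ thus has mean at least $\eta\ell k/4$. By Chebyshev's inequality it is at least $k$ with probability tending to one. In that case $Z_{(k)}\ge\tau_0+1+D_k\ge s_k+D_k$, and again $s\le s_k$. So $s\le\tau_0+\delta$ with probability tending to one.

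Now let $\tau$ be feasible and $Z_i\ge\tau$. If $Z_i\ge s$, then $i\in\B$ by the definition of $s$. Otherwise $\tau\le Z_i<s\le\tau+\delta$, so $s+\kappa(s-Z_i)\le\tau+2\delta$. By (\ref{eq:Vlow}) and (\ref{eq:flat}),
\[
qV_i\,N\big(s+\kappa(s-Z_i)\big)\ge(1-o_P(1))\,\frac{q\,S(\tau)}{M},
\]
uniformly in $\tau$ and $i$. Since $u<q$, with probability tending to one the right side is at least $uS(\tau)/M\ge\Pb(\tau)\ge p_i$. So $H_i$ is rejected.

\emph{Part (b).} Let $\tau$ be feasible and $Z_j\ge\tau$. Split the integral (\ref{eq:C}) at $\tau+\delta$, and use $N\ge S$ and $\tau\ge\tau_0$. This gives
\[
C_j\le C(\tau)\le\frac{\Pb(\tau)}{S(\tau+2\delta)}+I,\qquad
I=\int_\delta^\infty\frac{\varphi(\tau_0+x)}{1+S(\tau_0+(1+\kappa)x)}\,dx .
\]
The first term is at most $(1+o_P(1))u/M$ by (\ref{eq:feas}) and (\ref{eq:flat}). Since $u<\alpha$ and $M\le m/\lambda$, by (\ref{eq:Vlow}) it suffices to prove that $\E[I\mid U]=o(1/m)$.

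Put $\theta=(1+\kappa)/\sigma\ge1$ and $x_1=\sqrt{2\log m_1}/\theta$. Here $\tau_0\sim\sqrt{2\beta\log m}$. By (\ref{eq:beta}), the range $x>x_1$ contributes at most
\[
\Pb(\tau_0+x_1)=m^{-(\sqrt\beta+\sqrt{1-\beta}/\theta)^2+o(1)}=o(1/m).
\]
For $\delta\le x\le x_1$ we use the bound $\E[1/(1+\mathrm{Bin}(n,\pi))]\le1/((n+1)\pi)$, proved for instance in the appendix of \citet{EPG}. By (\ref{eq:bin}) and (\ref{eq:mills}), and because $x_1=O(\tau_0)$, the conditional mean of the integrand is at most
\[
\frac{\varphi(\tau_0)\,e^{-\tau_0x-x^2/2}}{n\,\Pb(c+\theta x)}
\le O\Big(\frac{\tau_0^2}{m}\Big)\exp\Big(-x\Big[\tau_0-c\theta-\frac{\theta^2-1}{2}\,x_1\Big]\Big).
\]
Squaring (\ref{eq:beta}) shows that it is equivalent to $2\sqrt\beta>(\theta^2-1)\sqrt{1-\beta}/\theta$. So the expression in square brackets is eventually at least $\zeta\tau_0$ for a constant $\zeta>0$. This range therefore contributes $O(\tau_0e^{-\zeta\tau_0\delta}/m)=o(1/m)$.
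\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bh}]
If BH makes $K\ge1$ discoveries, it rejects exactly the hypotheses with $Z_i\ge\tau$, where $M\Pb(\tau)=\alpha'K$. On the stated event $S(\tau)\ge(1-\alpha'')K$, so $\tau$ is $u$-feasible with $u=\alpha'/(1-\alpha'')$. We have $u<q$ if $\alpha''<\alpha-2\varepsilon$, and $u<\alpha$ if $\alpha''<\alpha/(1+\alpha)$. Now apply Theorem~\ref{thm:power}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deep}]
Let $Z_i$ satisfy the stated bound, and put $y=(t+\kappa Z_i)/(1+\kappa)\ge t$. For $y\le z\le Z_i$, the inequality $Z_j+\kappa(Z_i-z)\ge z$ implies $Z_j\ge t$. At most $n-1$ indices $j\ne i$ satisfy it, so $V_i\ge w_n(\Pb(y)-p_i)$. Since $t(Z_i-y)\ge\log(1+1/(\alpha w_n))$, (\ref{eq:mills}) gives $\Pb(y)\ge p_i(1+1/(\alpha w_n))$. Hence $\alpha V_i\ge p_i\ge C_i$. The same argument applies to every larger statistic, so $H_i$ is rejected.
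\end{proof}

\end{document}
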